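\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{A short proof of Totaro's theorem on nonnegatively curved 6-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\ord{\operatorname{ord}}
\def\qed{\ QED }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

This note gives a short proof of Totaro's theorem that simply connected
closed 6-manifolds of nonnegative sectional curvature have infinitely
many different rational cohomology rings (\cite{Totaro}, Theorem 1.1).
The background is Gromov's bound on the Betti numbers of a manifold in
terms of its dimension, its diameter and a lower curvature bound
\cite{Gromov}. Grove asked whether, for simply connected manifolds, the
same data allow only finitely many rational homotopy types \cite{Grove}.
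The first counterexamples, due to Fang and Rong, had dimension at least
22 \cite{FR}. Totaro's theorem gives counterexamples in the lowest
possible dimension.

Totaro's manifolds are quotients $(S^3)^3/(S^1)^3$. To distinguish them,
he computes the cohomology ring, takes the net of quadrics formed by its
relations, and passes to the determinant of the net, a nodal plane cubic.
The inflection points of that curve give a binary cubic form, whose
transformation law under an orthogonal group finally yields an element
of $\Q(i)^*$ modulo cubes and rational numbers.

Our observation is that an invariant of this kind is simply the cube of
one cohomology class. We use a subfamily $M_{a,b}$ of the same manifolds.
In a suitable basis $x,y,z$ of $H^2$,
$$(y+iz)^3=2(a+bi)\,xy^2,$$
and the ring determines $y+iz$ up to scaling, conjugation and adding a
multiple of $x$. None of the algebraic geometry above is then needed.
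Nor do we need a presentation of the cohomology ring: three relations
and one nonzero product are enough. The manifolds, and the idea of
finishing with the split primes of $\Z[i]$, are Totaro's. The complete
proof is Section \ref{s6}. Its only inputs are O'Neill's formula, basic
properties of Chern classes, and the arithmetic of $\Z[i]$.

There is another route to the theorem. Grove and Ziller constructed
nonnegatively curved metrics on all linear $S^2$-bundles over $\C\P^2$
with $w_2\neq 0$ \cite{GZlift}, and these can be distinguished by the
Pontryagin number of the bundle modulo squares. On that route the
difficulty lies in the metrics, which require the lifting of group
actions to principal bundles and the cohomogeneity one construction of
\cite{GZ}. The metrics used below are just quotients of a product of
round spheres. For the classification of 6-dimensional biquotients, see
DeVito \cite{DeVito}. For families in higher dimensions that are
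distinguished even by complex cohomology, see Dessai \cite{Dessai} and
Herrmann \cite{Herrmann}.

Totaro also proved two variants with an upper curvature bound, in
dimensions 7 and 9. We reprove them in Sections \ref{s7} and \ref{s9}.
In dimension 7 we keep his method and choose an easier cubic form. In
dimension 9, where he used a third invariant, the lemma that settles
dimension 6 applies without change.

Isomorphisms of cohomology rings are understood to preserve the grading.

\section{Nonnegatively curved 6-manifolds with distinct rational
cohomology rings}
\label{s6}

The main result is the following.

\begin{theorem}[Totaro]
\label{t6}
There is an infinite sequence of simply connected closed Riemannian
$6$-manifolds of nonnegative sectional curvature whose rational
cohomology rings are pairwise non-isomorphic.
\end{theorem}

We begin with the algebra. For integers $a$ and $b$, say that a
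graded-commutative $\Q$-algebra has \emph{type $(a,b)$} if its degree 2
part has a basis $x,y,z$ such that
\begin{equation}
\label{rel}
x^2=0,\qquad yz=x(by-az),\qquad y^2=z^2,
\end{equation}
and the element $\omega=xy^2$ is not zero.

\begin{lemma}
\label{cube}
If $a^2+b^2$ and $c^2+d^2$ are distinct odd primes, then an algebra of
type $(a,b)$ is not isomorphic to an algebra of type $(c,d)$.
\end{lemma}

{\bf Proof. }In an algebra of type $(a,b)$ we have $xyz=0$ and
$xz^2=\omega$, so that
\begin{equation}
\label{quad}
x(rx+sy+tz)^2=(s^2+t^2)\,\omega
\end{equation}
for all scalars $r,s,t$. Extend scalars to $\Q(i)$ and put $\zeta=y+iz$.
Then $\zeta^2=2iyz=2ix(by-az)$, and hence
\begin{equation}
\label{zeta}
x\zeta^2=0,\qquad \zeta^3=2ix(by-az)(y+iz)=2(a+bi)\,\omega.
\end{equation}

Suppose that $\varphi$ is an isomorphism to an algebra of type $(c,d)$,
whose corresponding elements we mark with primes. Write
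$\varphi(x)=rx'+sy'+tz'$. Its square is zero, so $s^2+t^2=0$ by
(\ref{quad}). As $s$ and $t$ are rational, both vanish. Thus
$\varphi(x)$ is a nonzero rational multiple of $x'$. By (\ref{quad})
again, $\varphi(\omega)=\varphi(x)\varphi(y)^2=q\omega'$ for a rational
number $q$, which is nonzero because $\varphi$ is injective.

Next, $x\zeta^2=0$ gives $x'\varphi(\zeta)^2=0$. Over $\Q(i)$ the
solutions of $s^2+t^2=0$ are $t=\pm is$, so (\ref{quad}) shows that
$$\varphi(\zeta)=rx'+s(y'\pm iz')$$
for some new $r,s\in\Q(i)$. Cube both sides. The term $rx'$ contributes
nothing, since $x'^2=x'(y'\pm iz')^2=0$. By (\ref{zeta}) and its complex
conjugate, we obtain
$$q\,(a+bi)=s^3(c\pm di).$$
In particular $s\neq 0$.

Since $a^2+b^2$ is an odd prime, $\pi=a+bi$ and $\bar\pi$ are
non-associate primes of $\Z[i]$. Neither divides $c\pm di$, whose norm
is a different prime. The homomorphism
$\delta=\ord_\pi-\ord_{\bar\pi}\colon\Q(i)^*\to\Z$ vanishes on $\Q^*$.
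Applied to the last equation, it gives $1=3\delta(s)$, which is
impossible. \qed

\medskip
{\bf Proof of Theorem \ref{t6}. }Regard $S^3$ as the unit sphere of
$\C^2$, and let $(u_j,v_j)$ be the coordinates on the $j$th factor of
$E=(S^3)^3$. For integers $a$ and $b$, let $(\lambda,\mu,\nu)$ in
$T=(S^1)^3$ send a point of $E$ to
\begin{equation}
\label{action}
\big((\lambda u_1,\ \lambda v_1),\quad
(\lambda^a\mu\, u_2,\ \lambda^{-b}\nu\, v_2),\quad
(\mu\nu\, u_3,\ \mu^{-1}\nu\, v_3)\big).
\end{equation}
This isometric action is free. Indeed, if $(\lambda,\mu,\nu)$ fixes a
point, then the first factor gives $\lambda=1$, the second gives $\mu=1$
or $\nu=1$, and the third gives $\mu=\nu^{\pm1}$. Therefore
$M=M_{a,b}=E/T$ is a simply connected closed 6-manifold. It has
nonnegative curvature, because Riemannian submersions do not decrease
sectional curvature \cite{ONeill}. (After a change of coordinates, $M$
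is the manifold of \cite{Totaro} with $b_1=-a-b$ and $c_1=-2a$.)

We claim that $H^*(M,\Q)$ has type $(a,b)$. A character $\chi$ of $T$
defines a complex line bundle $L_\chi$ on $M$, whose sections are the
functions $f\colon E\to\C$ with $f(ge)=\chi(g)f(e)$ for $g\in T$. Since
$E$ is 2-connected, $\chi\mapsto c_1(L_\chi)$ is an isomorphism from the
character group of $T$ to $H^2(M,\Z)$. Let $x,y,z$ be the basis
corresponding to $\lambda,\mu,\nu$. By (\ref{action}), the pairs
$(u_j,v_j)$ are sections of sums of two line bundles, with first Chern
classes
$$(x,\ x),\qquad (y+ax,\ z-bx),\qquad (z+y,\ z-y).$$
These three sections vanish nowhere. So the two classes in each pair
have product zero, and this says exactly that the relations (\ref{rel})
hold.

To see that $\omega\neq0$, consider the section $(u_1,u_2,u_3)$ of a sum
of three line bundles, with Euler class $x(y+ax)(z+y)=\omega$. On $E$,
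the functions $u_1,u_2,u_3$ vanish transversally along the 3-torus
$|v_1|=|v_2|=|v_3|=1$. This torus is a single orbit, since $T$ has the
same dimension and acts freely on it. The section therefore has exactly
one zero on $M$, and that zero is transverse. Hence
$\int_M\omega=\pm1$, proving the claim.

Each of the infinitely many primes $p\equiv1\pmod 4$ can be written as
$a^2+b^2$. Choose one manifold $M_{a,b}$ for each such $p$, and apply
Lemma \ref{cube}. \qed

\section{Two-sided curvature bounds in dimension 7}
\label{s7}

Totaro's second theorem (\cite{Totaro}, Theorem 2.1) gives up
nonnegative curvature in exchange for an upper bound.

\begin{theorem}[Totaro]
\label{t7}
For suitable constants $C$ and $D$, there is an infinite sequence of
simply connected closed Riemannian $7$-manifolds with $-1\leq K\leq C$
and diameter at most $D$ whose rational cohomology rings are pairwise
non-isomorphic.
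\end{theorem}

The curvature bounds, here and in the next section, come from a known
lemma. Totaro uses it and attributes the idea to Eschenburg
\cite{Eschenburg}.

\begin{lemma}
\label{bounds}
Let a torus $T$ act freely and isometrically on a closed connected
Riemannian manifold $E$ with curvature $\geq k$. There is a constant $C$
such that, for every subtorus $S\subset T$, the quotient $E/S$ has
curvature $k\leq K\leq C$ and diameter at most that of $E$.
\end{lemma}

{\bf Proof. }The projection $E\to E/S$ does not increase distances. For
orthonormal horizontal local vector fields $U,V$, O'Neill's formula
\cite{ONeill} says that the corresponding plane in $E/S$ has curvature
$K_E(U,V)+3|(\nabla_UV)^{\rm vert}|^2$. The vector field on $E$ defined
by a nonzero element $\xi$ of the Lie algebra of $T$ has no zeros. By
compactness, there is a constant $B$ with $|\nabla_U\xi|\leq B|\xi|$ at
every point, for all such $\xi$ and all unit vectors $U$. If $\xi$ lies
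in the Lie algebra of $S$, then $\langle V,\xi\rangle=0$ identically,
and so
$$|\langle\nabla_UV,\xi\rangle|=|\langle V,\nabla_U\xi\rangle|
\leq B|\xi|.$$
Every vertical vector is a value of such a field $\xi$. Thus
$|(\nabla_UV)^{\rm vert}|\leq B$, and we can take $C=\max K_E+3B^2$. \qed

\medskip
{\bf Proof of Theorem \ref{t7}. }As in \cite{Totaro}, we take circle
bundles over a fixed 6-manifold and compare determinants of quadratic
forms. By Wall (\cite{Wall}, Theorem 5, with $p_1=0$), every symmetric
trilinear form on $\Z^m$ with values in $6\Z$ is the cup product form on
$H^2(N,\Z)$ for some simply connected closed smooth 6-manifold $N$.
Choose $N$ so that $H^2(N,\Z)$ has a basis $e_1,\ldots,e_5$ with
$$\int_N e_1e_2e_3=\int_N e_1e_4^2=\int_N e_2e_5^2=6$$
and all other cubic monomials zero. Let $E$ be the principal
$(S^1)^5$-bundle over $N$ with Chern classes $e_1,\ldots,e_5$. It is
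simply connected. Give it an invariant metric, scaled to have curvature
$\geq-1$.

For a prime $p$, put $c_\pm=e_1\pm pe_2$, and let $Y_p$ be the circle
bundle over $N$ with Euler class $c_-$. Since $c_-$ is primitive, $Y_p$
is the quotient of $E$ by a 4-dimensional subtorus. So $Y_p$ is simply
connected, and Lemma \ref{bounds} gives curvature and diameter bounds
independent of $p$.

Now take rational coefficients. For $w=\sum w_je_j$, we have
\begin{equation}
\label{forms}
\frac16\int_N c_\pm w^2=2w_3(w_2\pm pw_1)+w_4^2\pm pw_5^2 .
\end{equation}
The radical of this quadratic form is spanned by $c_\mp$. By Poincar\'e
duality, $c_+c_-=0$ and $c_-H^2(N)$ has dimension 4. Therefore
$c_-H^2(N)$ is precisely the kernel of the functional
$h\mapsto\frac16\int_Nc_+h$ on $H^4(N)$.

The Gysin sequence identifies $H^2(Y_p)$ with $H^2(N)/\Q c_-$, and shows
that $H^4(N)\to H^4(Y_p)$ has kernel $c_-H^2(N)$. So the products of
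degree 2 classes span a line in $H^4(Y_p)$, and squaring on $H^2(Y_p)$
is, up to a scalar, the form (\ref{forms}) with the plus sign. In the
basis $e_2,\ldots,e_5$, this is $2w_2w_3+w_4^2+pw_5^2$, of determinant
$-p$. Changing the basis, or rescaling a form in four variables,
multiplies the determinant by a square. Hence the ring $H^*(Y_p,\Q)$
determines $p$. \qed

\section{Nonnegative curvature with an upper bound in dimension 9}
\label{s9}

Totaro's third theorem (\cite{Totaro}, Theorem 3.1) has both properties
at once.

\begin{theorem}[Totaro]
\label{t9}
For suitable constants $C$ and $D$, there is an infinite sequence of
simply connected closed Riemannian $9$-manifolds with $0\leq K\leq C$
and diameter at most $D$ whose rational cohomology rings are pairwise
non-isomorphic.
\end{theorem}

The idea is to add one more sphere, so that the parameters $a$ and $b$
of Section \ref{s6} describe a subtorus of a single freely acting torus.

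\medskip
{\bf Proof. }Let $(\lambda_0,\lambda_1,\mu,\nu)\in(S^1)^4$ send a point
of $(S^3)^4$ to
$$\big((\lambda_0u_0,\ \lambda_0v_0),\quad
(\lambda_1u_1,\ \lambda_1v_1),\quad
(\lambda_0\mu\,u_2,\ \lambda_1^{-1}\nu\,v_2),\quad
(\mu\nu\,u_3,\ \mu^{-1}\nu\,v_3)\big).$$
This action is free, for the same reason as (\ref{action}). For coprime
positive integers $a$ and $b$, embed $T=(S^1)^3$ in $(S^1)^4$ by
$(\lambda,\mu,\nu)\mapsto(\lambda^a,\lambda^b,\mu,\nu)$, and let
$X_{a,b}=(S^3)^4/T$. These 9-manifolds are simply connected. By Lemma
\ref{bounds}, they have curvature $0\leq K\leq C$ and diameter at most
$D$, with $C$ and $D$ independent of $a$ and $b$.

As in Section \ref{s6}, the characters $\lambda,\mu,\nu$ give a basis
$x,y,z$ of $H^2(X_{a,b},\Q)$, and the four spheres give the relations
$$a^2x^2=b^2x^2=(y+ax)(z-bx)=(z+y)(z-y)=0.$$
Thus (\ref{rel}) holds. For $k>0$, define $f_k\colon S^3\to S^3$ by
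$f_k(u,v)=(u^k,v^k)/|(u^k,v^k)|$. The map
$$(S^3)^3\to(S^3)^4,\qquad
(P_1,P_2,P_3)\mapsto(f_a(P_1),f_b(P_1),P_2,P_3)$$
is $T$-equivariant when the source has the action (\ref{action}). It
induces a map $M_{a,b}\to X_{a,b}$ which pulls $x,y,z$ back to the
classes of the same names. Since $xy^2$ is nonzero on $M_{a,b}$, it is
nonzero on $X_{a,b}$. So $H^*(X_{a,b},\Q)$ has type $(a,b)$. Let
$a^2+b^2$ run through the primes congruent to 1 modulo 4, and apply
Lemma \ref{cube}. \qed

\end{document}
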